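# A glass transition in multi-index matching with site disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $m$-partite matching of random points in a periodic box of dimension $d\ge3$, with $m\ge3$ and the quadratic center-of-mass cost that arises in maximal matching. The temperature may vanish as the number $N$ of points per set grows. We prove that the saddle point free energy of Dean and Lancaster stays exact for $T\gg T_*=N^{-2(m-1)/d}$, and that this scale cannot be lowered. The optimal cost is of order $NT_*$, with no logarithmic correction. For $m\ge d+2$ the system freezes at a temperature of order $T_*$: the entropy becomes subextensive and the limiting free energy is not analytic.

## I. Introduction

In a multi-index matching problem, $m$ sets of $N$ objects are divided into $N$ matches, each containing one object from every set, so as to optimize the total cost. The best understood random version is the random link model, in which all $N^m$ costs are independent. For $m\ge3$ the cavity method predicts a frozen glass phase in that model [1]. The threshold for perfect matchings in random hypergraphs was found in [2], and the exact order of the optimal random link cost in [3]. Both proofs rely on the independence of the costs.

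With site disorder, the costs are functions of only $mN$ random positions. Dean and Lancaster [4] solved such models by a functional saddle point, taking $N\to\infty$ at fixed temperature. They found no phase transition in their examples and suggested that these are not glassy. Their equations are those of entropic multi-marginal transport. For $m=2$ the fixed temperature partition function is now known rigorously, including its prefactor [5–7]. The low temperature behavior of the continuum problem has been studied for general $m$ [8]. In all these works the size goes to infinity before the temperature goes to zero.

This order of limits matters for the maximal problem with a quadratic potential. Its continuum optimum fixes only the center of mass of each match [4,9]. At finite $N$ one therefore has to group random vectors into matches with nearly equal sums. The closest rigorous results that we know concern finite groups. Müyesser and Pokrovskiy [10] match random subsets into zero-sum triples when their density is at least a small negative power of the group order. Balle, Bell, Gascón and Nissim [11] analyze shuffled additive shares through the components of a random graph. Adapted to the present model, that approach gives a second moment bound which works while each point has more than about $N$ thermally accessible matches. In the ground state each point has only a bounded number.

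Here we bridge this gap for the periodic form of the quadratic problem. We determine the temperature scale down to which the solution of [4] holds and the order of the optimal cost, and we prove that a glass phase exists. To our knowledge all three results are new.

The method is a differential inequality in the temperature. It combines an integration by parts over the positions, akin to the Gaussian channel identities of [12], with the random order entropy method of [13,14]. Following the number of matchings as a problem becomes sparser is the strategy of [2], but we use no independent edges. Deducing condensation from an integration by parts and a gap between states follows an idea used for $p$-spin glasses [15].

## II. Model and saddle point solution

Fix $m\ge3$ and $d\ge3$. Let $S_1,\dots,S_m$ each consist of $N$ points $x_v$. A *tuple* $e$ contains one point of each set, and $s_e=\sum_{v\in e}x_v$. In $\mathbb R^d$,

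$$\sum_{a<b}|x_a-x_b|^2=m\sum_a|x_a|^2-\Big|\sum_a x_a\Big|^2 .$$

Maximizing the fully connected quadratic potential, which for $m=3$ is the quadratic triangle potential of [4], thus amounts to minimizing $\sum_e|s_e|^2$. Subtracting the sample mean from the $s_e$ changes this only by a constant.

We study the periodic version. The points are drawn independently and uniformly from $\mathbb T=\mathbb R^d/\mathbb Z^d$. To subtract the mean, we translate $S_1$ by $-\sigma/N$, where $\sigma\in[-\frac12,\frac12)^d$ represents the total of all the points. The sample is then uniform on

$$\Omega=\Big\{x\in\mathbb T^{mN}:\ \sum_v x_v=0\Big\}.$$

We write $\mathbb P$ and $\mathbb E$ for this law. A surjective homomorphism of tori preserves the uniform measure, which gives the following fact.

**(F)** Integer linear forms in the $x_v$ are independent and uniform on $\mathbb T$ whenever they and the total are linearly independent.

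A state consists of a matching $M$ and, for each $e\in M$, a periodic image $r_e\in\mathbb R^d$ of $s_e$. We set

$$H=\frac12\sum_{e\in M}|r_e|^2,\qquad Z(T)=\sum_{\rm states}e^{-H/T},\qquad E_0=\min H .$$

Let $\varphi_T$ be the centered Gaussian density on $\mathbb R^d$ with variance $T$ per coordinate, and let $\theta_T$ be its periodization. For $T\le1$ we have $1\le W:=\max\theta_T\le CT^{-d/2}$.

The saddle point equations of [4] have a constant solution here. It gives

$$Z_{\rm sp}(T)=N!^{\,m-1}(2\pi T)^{dN/2},\qquad 
L:=\frac{Z}{Z_{\rm sp}}=N!^{\,1-m}\sum_M\prod_{e\in M}\theta_T(s_e). \tag{1}$$

Define

$$T_*=N^{-2(m-1)/d},\qquad D=N^{m-1}T^{d/2}=(T/T_*)^{d/2}.$$

Up to a constant, $D$ is the mean number of tuples through a given point with cost at most $T$. Below, "w.h.p." means with probability tending to one. The letter $C$ denotes constants independent of $N$ and $T$.

**Theorem 1.** For every $\varepsilon>0$ there is a $C$ such that, for any sequence of temperatures $T\in[T_*,1]$, w.h.p.

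$$-C\Big(\frac ND+N^{\varepsilon}\Big)\le\log\frac{Z(T)}{Z_{\rm sp}(T)}\le C\log N .$$

In particular, $\log Z=\log Z_{\rm sp}+o(N)$ whenever $T/T_*\to\infty$.

**Theorem 2.** There is a $C_0$ such that, w.h.p.,

$$\frac{d}{4\pi e}\,e^{2(m-1)/d}-o(1)\le\frac{E_0}{NT_*}\le C_0 .$$

**Theorem 3.** If $m\ge d+2$, there is a $\tau_f>0$ such that w.h.p., for all $T\le\tau_fT_*$, the Gibbs entropy is at most $4N^{4/5}$ and

$$E_0-2TN^{4/5}\le-T\log Z(T)\le E_0 .$$

Multiplication by a nonzero integer preserves the uniform law on $\mathbb T$. The theorems therefore also cover sums $\sum_a c_ax_a$ with nonzero integer coefficients. These include functions of relative positions only, such as the second difference $x_1-2x_2+x_3$.

## III. The second moment at high temperature

Take two matchings of the same $n$ points per set, and join two matches if they share a point. Let $\omega$ be the number of connected components. Each component contains equally many matches of the two matchings, and we call this number its size.

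A relation $\sum\alpha_es_e+\sum\alpha'_{e'}s_{e'}=0$ between the linear forms forces $\alpha_e=-\alpha'_{e'}$ whenever $e$ meets $e'$. Hence:

**(I)** The $2n$ sums become linearly independent when one match of the second matching is omitted from each component.

**Lemma 1.** For two independent uniform matchings, $w\ge1$ and $j_0\in\{1,2\}$,

$$\mathrm E\big[w^{\omega-1};\ \text{all sizes}\ge j_0\big]\le\exp\big(Cw\,n^{-j_0(m-2)}\big).$$

*Proof.* The components are the orbits of $m-1$ independent uniform permutations of $n$ objects. Set aside one largest orbit. Expand $w^{\omega-1}$ as a sum over subfamilies of the others, with weight $(w-1)^q$ for a family of $q$ orbits.

Disjoint sets of sizes $j_1,\dots,j_q\in[j_0,n/2]$, with total size $J$, can be chosen in $P=n!/((n-J)!\prod j_i!)$ ways. They are all invariant with probability $P^{-(m-1)}$. Since $n!/(n-J)!\ge(n/e)^J$,

$$P^{-1}\le\prod_i j_i!\,(e/n)^{j_i},\qquad j!\,(e/n)^j\le e\sqrt j\,(j/n)^{j_0}2^{j_0-j}.$$

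Summing $w^qP^{-(m-2)}/q!$ over $q$ and the sizes gives the bound. ∎

Let $L^{(n)}$ be the ratio in (1) for $n$ points per set. Suppose these points are independent and uniform, with no condition on their total. In the square of $L^{(n)}$, bound one factor $\theta_T$ per component by $W$. By (I), the other factors are independent with mean one. Lemma 1 gives

$$\mathrm E_{\rm unif}\big(L^{(n)}\big)^2\le W\exp\big(CWn^{2-m}\big). \tag{2}$$

On $\Omega$ the vector $\sum_er_e$ lies in $\mathbb Z^d$. Let $L_0\le L$ be the contribution to $L$ of the states with $\sum_er_e=0$. By convolution,

$$\mathbb EL=\theta_{NT}(0)\le W,\qquad \mathbb EL_0=\varphi_{NT}(0). \tag{3}$$

Markov's inequality now gives the upper bound of Theorem 1.

For $\mathbb EL_0^2$, fix two matchings with component sizes $n_1\ge\dots\ge n_\omega$. Condition on the component totals $t_i\in\mathbb T$, which are uniform subject to $\sum t_i=0$. By (F) and (I), the weights of the two matchings are conditionally independent. Each has conditional mean

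$$f(t)=\sum_{y_i\equiv t_i,\ \sum y_i=0}\ \prod_i\varphi_{n_iT}(y_i).$$

The mean of $f$ is $\varphi_{NT}(0)$. Since $N/n_1\le\omega\le2^{\omega-1}$, we also have

$$f\le\varphi_{n_1T}(0)\,W^{\omega-1}\le\varphi_{NT}(0)\,(2^{d/2}W)^{\omega-1}.$$

Lemma 1 yields $\mathbb EL_0^2\le(\mathbb EL_0)^2e^{CN/D}$.

Fix $0<c<1/4$, and let $T_0$ be the temperature at which $D=N^{1+c}$. Chebyshev's inequality gives

$$\mathbb P(\log L_0<-C\log N)\le CN^{-c}\qquad(T_0\le T\le1). \tag{4}$$

This proves Theorem 1 for $T\ge T_0$.

## IV. A sum rule and an entropy inequality

For $v\in S_1$, let $r_v$ be the vector $r_e$ of the match containing $v$. Write $r=(r_v)\in\mathbb R^{dN}$ and $r^\circ_v=r_v-N^{-1}\sum_ur_u$.

Let $\nabla$ and $\Delta$ be the gradient and Laplacian along displacements $\xi$ of the points of $S_1$ with $\sum\xi_v=0$. These displacements form a space of dimension $d(N-1)$, preserve $\Omega$, and send $r$ to $r+\xi$. With $\langle\cdot\rangle$ the Gibbs average,

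$$T\nabla\log Z=-\langle r^\circ\rangle,\qquad 
T^2\Delta\log Z=\langle|r^\circ|^2\rangle-|\langle r^\circ\rangle|^2-d(N-1)T .$$

Integration by parts against a Lipschitz function $g$ on $\Omega$ gives the sum rule

$$\mathbb E\Big[g\big(\langle|r^\circ|^2\rangle-|\langle r^\circ\rangle|^2-d(N-1)T\big)\Big]=T\,\mathbb E\big[\nabla g\cdot\langle r^\circ\rangle\big]. \tag{5}$$

The displacements also preserve $\sum r_e$. So (5) holds for the Gibbs average $\langle\cdot\rangle_0$ restricted to $\sum r_e=0$, where $r^\circ=r$. Put

$$\ell=\log L_0,\qquad a=\langle r\rangle_0=-T\nabla\ell .$$

By (5), the energy in excess of equipartition is on average $|a|^2/2$. The next lemma shows that a large $a$ requires a correspondingly negative $\ell$. What matters is that the constant of proportionality is close to one.

**Lemma 2.** Let $\eta=1/50$, let $N$ be large, and let $T_*\le T\le T_0$. For every measurable $g:\Omega\to[0,1]$ invariant under relabeling within each set,

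$$\frac{1-4\eta}{2T}\,\mathbb E[g|a|^2]\le-(1+2\eta)\,\mathbb E[g\ell]+C\Big(\frac ND+N^{2c}\Big)\mathbb Eg+C\log N. \tag{6}$$

The constant does not depend on $g$.

*Proof. Step 1: revealing the matches.* Fix the sample. The entropy of the restricted Gibbs measure is

$$(m-1)\log N!+\ell-\sum_v\langle\log\varphi_T(r_v)\rangle_0. \tag{7}$$

Let $n=\lceil\eta N\rceil$, and order $S_1$ uniformly at random as $v_1,\dots,v_N$. Reveal the matches of $v_N,\dots,v_{n+1}$ one at a time, with their images. Then reveal the last $n$ matches together.

We bound each conditional entropy by Gibbs' inequality,

$$-\sum p_i\log p_i\le\log\sum w_i-\sum p_i\log w_i .$$

At $v_j$ we use the weights $\varphi_T(r_{v_j}-a_{v_j})$. Their total is

$$j^{m-1}\rho_j:=\sum_{e\ni v_j,\ e\ \rm available}\theta_T(s_e-a_{v_j}),$$

where a tuple is available if none of its points has been used. For the last block we use the weights $\prod\varphi_T(r_v)$. Their total is $n!^{\,m-1}L^{(n)}$, evaluated on the remaining points.

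Now $\langle\log\varphi_T(r_v-a_v)-\log\varphi_T(r_v)\rangle_0=|a_v|^2/2T$. Comparing with (7), and including the random order in the average, we obtain

$$\Big(1-\frac nN\Big)\frac{|a|^2}{2T}\le-\ell+\langle\log L^{(n)}\rangle_0+\sum_{j>n}\langle\log\rho_j\rangle_0. \tag{8}$$

Condition on the state and on $v_j=v$. A tuple through $v$ that meets $i$ matches other than that of $v$ is available with probability at most $(j/N)^i$. Call a tuple *bad* if two of its points lie in one match. All other tuples have $i=m-1$. Define

$$\rho(x)=N^{1-m}\sum_{(y_2,\dots,y_m)\in S_2\times\dots\times S_m}\theta_T(x+y_2+\dots+y_m),$$

$$B_v=N^{1-m}\sum_{e\ni v,\ e\ \rm bad}\theta_T(s_e-a_v).$$

By Jensen's inequality, the last sum in (8) is at most

$$\Big(1-\frac nN\Big)\sum_v\Big\langle\log\big(\rho(x_v-a_v)+\eta^{1-m}B_v\big)\Big\rangle_0. \tag{9}$$

*Step 2: removing the shifts.* The vector $a_v$ depends on the whole sample, so we need a bound that is uniform in it. Put

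$$h_v(z)=\rho(x_v-\sqrt T z)-1,\qquad A_v=\sup_{z\in\mathbb R^d}\frac{|\partial_zh_v(z)|}{(1+|z|)^d}.$$

Let $\zeta=1-e^{-\eta|z|^2}$, so that $|z|(1+|z|)^d(1-\zeta)\le C\sqrt\zeta$. For any $B\ge0$, the inequality $\log y\le y-1$ gives

$$\begin{aligned}
\log(1+h_v(z)+B)-\eta|z|^2&\le(1+h_v(z)+B)(1-\zeta)-1\\
&\le h_v(0)+B-\zeta+\big(|h_v(0)|+CA_v\big)\sqrt\zeta\\
&\le h_v(0)+B+C\big(h_v(0)^2+A_v^2\big).
\end{aligned} \tag{10}$$

Apply this with $z=a_v/\sqrt T$ and $B=\eta^{1-m}B_v$. The logarithm in (9) is always at most $\log(CW)\le C\log N$, and $h_v(0)\ge-1$. We may therefore replace the last term of (10) by

$$G_v=\min\big\{C(h_v(0)^2+A_v^2),\ C\log N\big\}.$$

We may also drop $B$ on the right when $|z|>\log N$, because the left side is then below $-1$.

Consider the remaining $v$, those with $|a_v|\le\sqrt T\log N$. A tuple with $s_e$ at distance more than $2\sqrt T\log N$ from zero has $\theta_T(s_e-a_v)\le CWe^{-(\log N)^2/4}$. Such tuples contribute $o(1)$ in total.

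Every bad tuple contains one of the $\binom m2N$ pairs of points that lie in a match. Let $\Lambda$ be the largest number of sums, of one point from each of $m-2$ given sets, that fall in any ball of radius $2\sqrt T\log N$. Each pair lies in at most $\Lambda$ of the tuples still to be counted. Each such tuple contributes at most $N^{1-m}W\le C/D$. Thus (9) is at most $\eta|a|^2/T+R$, where

$$R=\Big|\sum_vh_v(0)\Big|+\sum_vG_v+C\Lambda\frac ND+1$$

depends only on the sample. Since $n/N\le2\eta$,

$$(1-4\eta)\frac{|a|^2}{2T}\le-\ell+\langle\log L^{(n)}\rangle_0+R. \tag{11}$$

*Step 3: the size of $R$.* We claim that

$$\mathbb E\big(R-C(N/D+N^{2c})\big)_+\le C\log N. \tag{12}$$

We treat the three random terms in turn, using $(y-t)_+\le y^2/4t$ for $t>0$.

First, $\sum_vh_v(0)=N^{1-m}\sum_e(\theta_T(s_e)-1)$. The summands are centered and, by (F), pairwise independent. The variance is at most $N^{2-m}W\le CN/D$. So the first term exceeds $N/D$ by at most $C$ on average.

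Second, apply Sobolev's inequality on each unit cube of $\mathbb R^d$ and sum with the weights $(1+|z|)^{-2d}$. This shows that the mean $\mu$ of $\sum G_v$, conditional on $S_2,\dots,S_m$, is at most $CNJ$, where

$$J=\sum_{|\alpha|\le d+1}T^{|\alpha|}\|\partial^\alpha(\rho-1)\|^2_{L^2(\mathbb T)} .$$

Under this conditioning the $G_v$ are pairwise independent, so the variance of their sum is at most $C\mu\log N$. Hence $\mathbb E(\sum G_v-2\mu)_+\le C\log N$.

To control $J$, write it in Fourier modes:

$$J=\sum_{k\ne0}\gamma_k\prod_{b=2}^m\Big|\frac1N\sum_{v\in S_b}e^{2\pi ik\cdot x_v}\Big|^2,\qquad 0\le\gamma_k\le C,\quad\sum_k\gamma_k\le CT^{-d/2}.$$

Each product has mean $N^{1-m}$ and second moment at most $CN^{2-2m}$. The products for $k$ and $k'$ are uncorrelated unless $k'=\pm k$. Therefore $\mathbb EJ\le C/D$ and $\operatorname{Var}J\le CN^{1-m}/D$. It follows that $\mathbb E(NJ-CN/D)_+\le C$.

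Third, divide $\mathbb T$ into equal cubes of volume between $2^{-d}N^{2-m-c}$ and $N^{2-m-c}$. A subspace of dimension $i$ contains at most $2^i$ vectors with entries in $\{0,1\}$. So if a cube contains more than $2^i$ of the sums formed from $m-2$ given sets, then $i$ of these sums are linearly independent forms. By (F) and a union bound, this has probability at most $N^{-ci}$.

Take $i=\lceil2m/c\rceil$. Outside an event of probability $CN^{-m-1}$, every cube contains a bounded number of sums. In that case

$$\Lambda\le C\big(1+T^{d/2}(\log N)^dN^{m-2+c}\big)\le C(1+DN^{2c-1}).$$

On the exceptional event we use $\Lambda\le N^{m-2}$. This proves (12).

*Step 4: the last $n$ matches.* We may assume $p=\mathbb Eg>0$. Draw the sample from $g\,\mathbb P/p$, and then draw the state and the order. Write $\tilde{\mathbb E}$ for the resulting average. Let $X_j$ consist of $r_{v_j}$ and the positions of the $m-1$ partners of $v_j$.

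Both $g$ and $L_0$ are invariant under relabeling. The sequence $X_1,\dots,X_N$ is therefore exchangeable, with density

$$\frac{g}{pL_0}\prod_{j=1}^N\varphi_T(r_{v_j})$$

relative to Lebesgue measure on the partner positions and on $r_{v_1},\dots,r_{v_{N-1}}$.

Let $\nu$ be the law of $m-1$ independent uniform positions and an independent vector with density $\varphi_T$. The relative entropy of $(X_1,\dots,X_{N-1})$ with respect to $\nu^{\otimes(N-1)}$ is at most

$$\mathcal K=-\tilde{\mathbb E}\ell+\log\big(\varphi_T(0)/p\big).$$

Relative entropy with respect to a product measure is superadditive. There are at least $1/(2\eta)$ disjoint blocks of length $n$, so the relative entropy of $(X_1,\dots,X_n)$ is at most $2\eta\mathcal K$.

Under $\nu^{\otimes n}$ the points have density $\prod_{e\in M}\theta_T(s_e)$ for one fixed matching $M$. By symmetry, the mean of $L^{(n)}$ under this law is the second moment in (2). The variational inequality for relative entropy gives

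$$\tilde{\mathbb E}\log L^{(n)}\le2\eta\mathcal K+\log W+CN/D .$$

Multiply (11) by $g$ and average. The last bound, together with (12) and $p\log(1/p)\le1$, gives (6). ∎

## V. Cooling to the scale $T_*$

We now show that $\ell$ is unlikely to fall below a moving barrier as the temperature is lowered from $T_0$. For a constant $C_*\ge1$ to be chosen, put

$$b(T)=C_*\Big[\frac ND+N^{2c}\Big(\frac{T_0}T\Big)^{5/4}\Big],\qquad u=\frac{\ell+b}{N^c},\qquad U(T)=\mathbb E\,\frac1{1+e^u}.$$

Then $\mathbb P(\ell<-b)\le2U$, and $U(T_0)\to0$ by (4).

Let $g=e^u/(1+e^u)^2$. It satisfies $|dg/du|\le g\le e^{-|u|}$, and

$$-TU'(T)=N^{-c}\,\mathbb E\big[g\,(T\partial_T\ell+Tb')\big]. \tag{13}$$

We have $T\partial_T\ell=\langle|r|^2\rangle_0/2T-dN/2$ and $T\nabla g\cdot a\le N^{-c}g|a|^2$. For large $N$, the sum rule (5) and Lemma 2 therefore give

$$\mathbb E[g\,T\partial_T\ell]\le\frac{1+\eta}{2T}\,\mathbb E[g|a|^2]\le-\lambda\,\mathbb E[g\ell]+C\Big(\frac ND+N^{2c}\Big)\mathbb Eg+C\log N,$$

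where $\lambda=(1+\eta)(1+2\eta)/(1-4\eta)<6/5$.

Substitute $-\ell=b-N^cu$, and use $g|u|\le2g\log N+1/N$. Equation (13) becomes

$$-TU'\le N^{-c}\Big\{\Big[Tb'+\lambda b+C_1\Big(\frac ND+N^{2c}\Big)\Big]\mathbb Eg+C\log N\Big\},$$

with $C_1$ independent of $C_*$.

The two terms of $b$ scale as $T^{-d/2}$ and $T^{-5/4}$. Because $d\ge3$, we have $Tb'\le-\frac54b$, and so $Tb'+\lambda b\le-b/20$. The square bracket is thus nonpositive once $C_*\ge20C_1$. Integrating over a range of $\log T$ of length $O(\log N)$ gives

$$\sup_{T_*\le T\le T_0}U(T)\le U(T_0)+CN^{-c}(\log N)^2\longrightarrow0 .$$

Hence $\log L\ge\ell\ge-b$ w.h.p. Finally, $T_0/T=(N^{1+c}/D)^{2/d}$, and Young's inequality gives

$$N^{2c}(T_0/T)^{5/4}\le N^{3c}(N/D)^{5/6}\le N/D+N^{18c}.$$

Choosing $c\le\varepsilon/18$ completes the proof of Theorem 1.

## VI. Zero temperature results and the frozen phase

At $T=\tau T_*$ with $\tau$ fixed, Stirling's formula gives

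$$\frac1N\log Z_{\rm sp}=\frac d2\log(2\pi\tau)-(m-1)+o(1). \tag{14}$$

*Proof of Theorem 2.* By (3), w.h.p.

$$E_0\ge-T\log Z\ge-T\log Z_{\rm sp}-CT\log N .$$

The choice $\tau=\tau_0:=e^{2(m-1)/d}/(2\pi e)$ gives the lower bound.

For the upper bound, use $Z(T_*)\le e^{-E_0/2T_*}Z(2T_*)$. By Theorem 1 and (14), the logarithms of both partition functions are $O(N)$ w.h.p. ∎

Inserting the lower bound on $E_0$ into

$$Z(\tau T_*)\le e^{-(1/\tau-1/\tau_0)E_0/T_*}\,Z(\tau_0T_*)$$

shows that, for every fixed $\tau<\tau_0$, w.h.p.

$$\frac1N\log L\le-\frac d2\Big(\frac{\tau_0}\tau-1-\log\frac{\tau_0}\tau\Big)+o(1).$$

The saddle point value is then wrong by an extensive amount, so the scale $T_*$ in Theorem 1 is sharp.

For $m=3$, Theorems 1 and 2 also hold without the initial translation of $S_1$. Undoing it raises the energy of each state counted by $L_0$ by exactly $|\sigma|^2/2N$. This is absorbed in the error, because $1/(NT)\le(N/D)^{2/d}\le1+N/D$. The mean of $L$ is then one, so the first moment bounds still apply.

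To prove freezing, we first show that low energy states with very different matchings have well separated vectors $r^\circ$.

**Lemma 3.** Let $m\ge d+2$ and $K\ge1$. There is a $\delta>0$ such that the following holds w.h.p. Any two states of energy at most $KNT_*$, whose matchings differ in at least $N^{3/4}$ matches, satisfy $|r^\circ-r'^\circ|^2>\delta NT_*$.

*Proof.* For such states, $r^\circ_v-r'^\circ_v=r_v-r'_v-y$ with $y\in N^{-1}\mathbb Z^d$ and $|y|\le1$. There are $O(N^d)$ choices of $y$. Fix one, and fix the number $k=\kappa N\ge N^{3/4}$ of differing matches.

The differing matches form two matchings $M_1,M_1'$ of the same $k$ points per set. No component has size one, so $k-\omega\ge k/2$. Consider two families of forms:

- the sums $s_e$ for all but one $e\in M_1$;
- the difference between the sums of the two matches through $v$, for all but one $v\in S_1$ in each component.

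By (I), these forms and the total are linearly independent, including when $k=N$. By (F), they are independent and uniform.

If the lemma is violated, the first family has an image in a ball of radius $\sqrt{2KNT_*}$. The second has an image in a ball of radius $\sqrt{\delta NT_*}$ about $(y,\dots,y)$. A ball of radius $\sqrt A$ in $\mathbb R^q$ has volume at most $(2\pi eA/q)^{q/2}$. The probability is therefore at most

$$\Big(\frac{CKT_*}\kappa\Big)^{d(k-1)/2}\Big(\frac{C\delta T_*}\kappa\Big)^{d(k-\omega)/2},$$

with $C$ independent of $K$ and $\delta$.

Apply Lemma 1 with $j_0=2$ and $w=(C\delta T_*/\kappa)^{-d/2}$. For large $N$ we have $1\le w=O(N^{m-1})$. Also $wk^{-2(m-2)}=O(N^{2-m/2})\to0$, since $m\ge5$. Averaging $w^\omega$ over pairs of matchings thus costs only a polynomial factor.

There are at most $(e/\kappa)^{mk}k^{2(m-1)k}$ choices of the points and the two matchings, and $k^{2(m-1)}T_*^d=\kappa^{2(m-1)}$. The probability of a violation with this $k$ is at most

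$$N^{O(1)}\Big[C(K\delta)^{d/2}\kappa^{\,m-2-d}\Big]^k .$$

For small $\delta$ the bracket is at most $1/2$. Summing over $k\ge N^{3/4}$ proves the lemma. ∎

*Proof of Theorem 3.* By (3) and (14), there is a $C_2$ such that the event $\mathcal G=\{Z(2T_*)\le e^{C_2N}\}$ fails with probability at most $e^{-N}$.

Suppose that $\mathcal G$ holds and $E_0\le2C_0NT_*$. For $T'\le T_*$ and $t\ge4C_0$, the Gibbs probability at $T'$ of $H>tNT_*$ is at most

$$e^{E_0/T'}e^{-tNT_*/2T'}Z(2T_*)\le e^{-N(t/2-2C_0-C_2)}.$$

So there is a $K\ge1$ such that, at all these temperatures, $\langle H\rangle\le KNT_*$ and the event $H>KNT_*$ has Gibbs probability at most $e^{-N}$.

Take $\delta$ from Lemma 3, and set $T=\tau T_*$ with $\tau=\min\{1,\delta/(16d)\}$. Let $P_\gamma$ be the Gibbs probability of the state $\gamma$ at this temperature, and put

$$Y=2\log Z(T)-\log Z(T/2)=-\log\sum_\gamma P_\gamma^2 .$$

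Since $NT_*\to0$, each matching has at most one state of energy at most $KNT_*$. At most $\exp(CN^{3/4}\log N)$ matchings differ from a given one in fewer than $N^{3/4}$ matches.

Suppose two independent replicas have energy at most $KNT_*$ and are this close, with probability at least $1/2$. Then some set of at most $\exp(CN^{3/4}\log N)$ states has mass at least $1/2$. The Cauchy–Schwarz inequality gives $Y<N^{4/5}$.

Consequently, if $Y\ge N^{4/5}$, two replicas have low energy and differ in at least $N^{3/4}$ matches with probability at least $1/4$. On the event of Lemma 3 this implies

$$\langle|r^\circ|^2\rangle-|\langle r^\circ\rangle|^2=\tfrac12\langle|r^\circ-r'^\circ|^2\rangle\ge\delta NT_*/8. \tag{15}$$

We compare this with the sum rule (5). Let $\chi(t)=\min\{1,(t-1)_+\}$ and take

$$g=\chi\Big(\frac Y{N^{4/5}}\Big)\Big[1-\chi\Big(\frac{E_0}{C_0NT_*}\Big)\Big].$$

On $\mathcal G$ and the support of $g$, each of $|\langle r^\circ\rangle|$, $T|\nabla Y|$ and $|\nabla E_0|$ is at most $C\sqrt{NT_*}$. Off $\mathcal G$ they are polynomially bounded, because $\langle H\rangle\le CN$ always. The right side of (5) is therefore $O(N^{1/5}T_*)$. With (15) we obtain

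$$\frac\delta8\big(\mathbb Eg-o(1)\big)\le d\tau\,\mathbb Eg+o(1).$$

Since $d\tau\le\delta/16$, this forces $\mathbb Eg\to0$. By Theorem 2, $Y\le2N^{4/5}$ w.h.p.

The function $\Gamma(T')=\log Z(T')+E_0/T'$ is nonnegative and nondecreasing. Moreover $Y=2\Gamma(T)-\Gamma(T/2)\ge\Gamma(T)$. This gives the free energy bound at all $T'\le T$.

For $T'\le T/2$, let $\mathcal S$ be the entropy and $\mathcal E=\langle H\rangle-E_0$, both at $T'$. Then $\mathcal S=\Gamma(T')+\mathcal E/T'$. The Gibbs variational principle at $T$ gives

$$\mathcal S\le\Gamma(T)+\mathcal E/T\le\Gamma(T)+\mathcal S/2 .$$

Hence $\mathcal S\le4N^{4/5}$, and the theorem holds with $\tau_f=\tau/2$. ∎

The theorems together imply a thermodynamic transition when $m\ge d+2$. The rescaled free energies

$$f_N(\tau)=-\frac\tau N\log Z(\tau T_*)$$

are concave and w.h.p. bounded on compact intervals, so they have subsequential limits in law. By Theorems 2 and 3, every limit is constant and positive on $(0,\tau_f]$. By Theorem 1 and (14), it is negative for large $\tau$. No limit is therefore real analytic on $(0,\infty)$.

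We close this section with a separate zero temperature question left open in [4]. For maximal perimeter triangles in a disc of unit area, concentric equilateral triangles give $2\sqrt{3/\pi}$ per match. This value is not the maximum.

To see this, place three points at angles $\phi$, $\phi+2\pi/3$ and $\phi+4\pi/3$, with $\phi$ uniform. Give them *independent* radii $R_a$ drawn from the radial law of the disc. Each point is uniform, and almost surely each side has length

$$\sqrt{\tfrac34(R_a+R_b)^2+\tfrac14(R_a-R_b)^2}>\tfrac{\sqrt3}2(R_a+R_b).$$

The mean perimeter thus exceeds $3\sqrt3\,\mathrm E R_1=2\sqrt{3/\pi}$. Draw $N$ such triangles independently. By the law of large numbers, their vertices can be assigned to the three given samples with total displacement $o(N)$. The larger value is therefore attained asymptotically by a matching.

## VII. Conclusions

For the periodic quadratic problem with $m\ge3$ and $d\ge3$, the saddle point solution of [4] holds for all $T\gg N^{-2(m-1)/d}$ and fails below a constant multiple of that scale. The optimal cost has order $N^{1-2(m-1)/d}$. This is smaller by a factor $N^{2/d}$ than the thermal energy at the point where the second moment bound stops working.

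For $m\ge d+2$, for example five sets in three dimensions, there is a frozen phase like the one predicted for random links [1]. Site disorder can thus produce a glass transition even when the fixed temperature solution is analytic at every positive temperature.

Several questions remain open. We have not located the transition or shown that $E_0/(NT_*)$ converges. The cooling argument needs $d/2>1$, so it does not cover $d=1,2$. Lemma 3 needs $m\ge d+2$, so freezing in the tripartite case is not settled. Domains with boundaries would require, in particular, a replacement for the second moment computation of Section III.
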